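\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{hypoA}{Assumption A}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the non-conservative Harris theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bansaye, Cloez, Gabriel and Marguet characterized the positive semigroups that
converge exponentially fast, in weighted total variation norm, to a Perron
profile. We give a short and self-contained proof of both directions of their
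theorem, on an arbitrary measurable space and with explicit constants. The
eigenfunction is obtained first, as the sum of a series of nonnegative terms.
Convergence then follows from one linear contraction estimate. No
$h$-transform, compactness argument or earlier ergodic theorem is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The powers of a matrix with positive entries, suitably normalized, converge
geometrically to a matrix of rank one. For a semigroup $(M_t)_{t\ge0}$ of
positive kernels on a general state space, the analogue of this
Perron--Frobenius property is an estimate
\begin{equation}\label{eq:intro}
\big|\e^{-\lambda t}M_tf(x)-h(x)\gamma(f)\big|\le CV(x)\,\e^{-\omega t}
\qquad\text{for } |f|\le V,
\end{equation}
where $V$ is a weight, $h$ an eigenfunction and $\gamma$ an eigenmeasure. For a
Markov semigroup one knows in advance that $\lambda=0$ and $h=\1$, and Harris's
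theorem derives \eqref{eq:intro} from a Lyapunov inequality and a local
minorization \cite{HM,MT}. When mass is created or destroyed, as in branching
and absorbed processes, finding $\lambda$ and $h$ is part of the problem.
Bansaye, Cloez, Gabriel and Marguet \cite[Theorem 2.1]{BCGM} showed that
\eqref{eq:intro}, with $h>0$, is then equivalent to four inequalities on $V$
and an auxiliary function $\psi$. They are recalled below as Assumption~{\bf A}.
The purpose of this note is to simplify the proof of that equivalence.

\medskip
{\bf Main result and ideas of the proof.}
Let $M$ be the operator at the time $\tau$ of Assumption~{\bf A}, scaled to have
spectral radius one. The hypotheses give a function $s\ge0$, a positive measure
$\eta$ and constants $\alpha<1$, $L\geq1$ such that
\[
MV\le\alpha V+Ls,\qquad Nf:=Mf-\eta(f)s\ge0\ \text{ for } f\ge0,\qquad
M^n\psi\le\eta(M^n\psi)V .
\]
The main observation is that the last inequality is linear in $M^n\psi$. It
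therefore passes to the sum $g=\sum_n z^nM^n\psi$, for every $z\in(0,1)$. Since
$g\ge zMg$, this shows at once that
\[
h=\sum_{k\ge0}N^ks\qquad\text{satisfies}\qquad h\le V
\quad\text{and}\quad Mh=h-\delta s\ \text{ with }\delta\ge0 .
\]
If $\delta$ were positive, the term $-\delta s$ could be used to cancel the term
$Ls$ in the Lyapunov inequality, and the spectral radius would be less than
one. Hence $Mh=h$. With this eigenfunction available, a direct computation shows
that a power of $M$ contracts the measures $\mu$ such that $\mu(h)=0$, and
\eqref{eq:intro} follows.

\medskip
{\bf State of the art and related works.}
The proof in \cite{BCGM} runs in the opposite order. It builds a
time-inhomogeneous Markov propagator, a sequence of Lyapunov functions and a
family of minorizing measures, and applies a variant of the theorem of Hairer
and Mattingly \cite{HM}. The contraction is transferred to the nonlinear
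normalized flow, and $h$ is obtained as a limit for the weight $V^2/\psi$. The
whole argument is finally applied a second time, with $h$ in place of $\psi$.
None of these steps is needed here. Champagnat and Villemonais \cite{CV20} gave
another derivation, under somewhat more general hypotheses. It is a brief
reduction to their theorems on quasi-stationary distributions \cite{CV23},
which carry out the construction of $h$ and the proof of convergence. For
related results under other hypotheses, see \cite{DHJ,FRS,FGM,Vil}. In
\cite{FRS,FGM} the eigenfunction is also found before the rate of convergence,
but through compactness assumptions that Assumption~{\bf A} does not include.

Most of our tools are borrowed. The kernel $N$ and the series for $h$ are those
of Nummelin's theory of nonnegative kernels \cite[Chapter 5]{Num}; see
\cite{CKO,HL,KM} for later uses. Normalizing a resolvent near the spectral
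radius is a classical step in Krein--Rutman theory. The bound on $M^n\psi$ is a
version of \cite[Lemma 4.4]{BCGM}. The tuned weighted norm, and the iteration of
the Lyapunov inequality to enlarge the small set, come from \cite{HM}; we work
directly with signed measures, as Ca\~nizo and Mischler do \cite{CM}. The passage
to continuous time and the two-step inequality \eqref{eq:twostep} in the
converse follow \cite{BCGM}, where the latter is adapted from \cite{CV16}. Our
contribution is the proof of Proposition~\ref{prop:h}, which identifies
Nummelin's series as an eigenfunction directly from Assumption~{\bf A}, and the
resulting short route to the theorem. The references above give credit only:
none of their results is used below.

\medskip
{\bf Outline of the paper.}
Section~\ref{sec:main} recalls the setting and the theorem.
Section~\ref{sec:est} states the four intermediate results, and
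Section~\ref{sec:proofs} proves them and then the theorem.
Section~\ref{sec:comments} gathers some remarks.

\section{Definitions and main result}\label{sec:main}

Fix a measurable space $\X$ and a measurable function $V:\X\to(0,\infty)$. We
write $\B(V)$ and $\M(V)$ for the Banach spaces of measurable functions and of
signed measures defined by the norms
\[
\|f\|_{\B(V)}=\sup_\X\frac{|f|}{V},\qquad \|\mu\|_{\M(V)}=|\mu|(V),
\]
and $\B_+(V)$, $\M_+(V)$ for their positive cones. Here $\mu=\mu_+-\mu_-$ is the
Jordan decomposition and $|\mu|=\mu_++\mu_-$. The case $\inf V=0$ is allowed: in
general an element of $\M(V)$ is $1/V$ times a finite signed measure.

A positive semigroup of kernel operators is a semigroup $(M_t)_{t\ge0}$ acting
linearly on both spaces, preserving both cones, and such that
$(\mu M_t)(f)=\mu(M_tf)$. In particular $M_tf(x)$ is the integral of $f$ against
the positive measure $\delta_xM_t$, and $M_t$ has operator norm
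$\|M_tV\|_{\B(V)}$ on each space. The hypothesis of \cite{BCGM} bears on a
measurable function $\psi$ with $0\le\psi\le V$.

\begin{hypoA}
There are constants $\tau,\theta>0$, $0<\alpha<\beta$ and $c,d\in(0,1]$, a
measurable set $K$ with $\sup_KV/\psi<\infty$, and a probability measure $\nu$
with $\nu(K)=1$, for which
\begin{enumerate}[label=(A\arabic*),itemsep=1mm]
\item\label{A1} $M_\tau V\le\alpha V+\theta\1_K\psi$;
\item\label{A2} $M_\tau\psi\ge\beta\psi$;
\item\label{A3} $M_\tau(f\psi)\ge c\,\nu(f)\,M_\tau\psi$ on $K$, for all
measurable $f\ge0$ with $f\psi\in\B(V)$;
\item\label{A4} $d\,M_{n\tau}\psi\le\nu(M_{n\tau}\psi/\psi)\,\psi$ on $K$, for
all integers $n\ge1$.
\end{enumerate}
\end{hypoA}

\begin{theo}[{\cite[Theorem 2.1]{BCGM}}]\label{th:main}
Consider a positive semigroup of kernel operators $(M_t)_{t\ge0}$ for which
$\|M_tV\|_{\B(V)}$ is bounded on bounded time intervals.

\smallskip\noindent
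i) Suppose that Assumption~{\bf A} holds for a function $\psi>0$. Then exactly
one triplet $(\gamma,h,\lambda)\in\M_+(V)\times\B_+(V)\times\R$ satisfies
$\gamma(h)=\|h\|_{\B(V)}=1$ and
\begin{equation}\label{eq:eigen}
\gamma M_t=\e^{\lambda t}\gamma,\qquad M_th=\e^{\lambda t}h
\qquad\text{for all }t\ge0 .
\end{equation}
The function $h$ is positive, and for some $C,\omega>0$,
\begin{equation}\label{eq:conv}
\big\|\e^{-\lambda t}\mu M_t-\mu(h)\gamma\big\|_{\M(V)}
\le C\e^{-\omega t}\|\mu\|_{\M(V)}\qquad\text{for all }t\ge0,\ \mu\in\M(V).
\end{equation}

\noindent
ii) Conversely, suppose that $(\gamma,h,\lambda)\in\M_+(V)\times\B_+(V)\times\R$,
normalized by $\|h\|_{\B(V)}=1$, satisfies \eqref{eq:eigen} and \eqref{eq:conv}
for some $C,\omega>0$. Then Assumption~{\bf A} holds with $\psi=h$.
\end{theo}

The constants in {\it i)} are explicit. Put
\begin{equation}\label{eq:const}
L=\frac{\theta}{cd(\beta-\alpha)},\qquad p=\frac{c\beta}{\alpha+\theta},\qquad
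m=\left\lceil\frac{\log(10L)}{\log(\beta/\alpha)}\right\rceil,\qquad
\eps=\frac{p^m}{2L},
\end{equation}
and $S=\sup_{t\le\tau}\beta^{-t/\tau}\|M_tV\|_{\B(V)}$. The proof shows that
$\beta\le\e^{\lambda\tau}\le\alpha+\theta$ and that one can take
\begin{equation}\label{eq:rate}
\omega=\frac{\eps}{m\tau},\qquad C=\frac{16L^3S}{\eps}.
\end{equation}

\section{Quantitative estimates}\label{sec:est}

In this section the hypotheses of Theorem~\ref{th:main}~{\it i)} are in force.
By \ref{A1}, \ref{A2} and $\psi\le V$, we have
$\beta^n\psi\le M_{n\tau}V\le(\alpha+\theta)^nV$. The spectral radius of
$M_\tau$ therefore satisfies
\[
r:=\lim_{n\to\infty}\|M_{n\tau}V\|_{\B(V)}^{1/n}\in[\beta,\alpha+\theta].
\]
Define $\lambda$ by $\e^{\lambda\tau}=r$. Replacing $M_t$ by
$\e^{-\lambda t}M_t$ and dividing $\alpha,\beta,\theta$ by $r$ preserves
Assumption~{\bf A} and leaves $L,p,m,\eps,S$ unchanged. So we assume from now on
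that
\begin{equation}\label{eq:norm}
r=1,\qquad\lambda=0,\qquad \alpha<\beta\le1\le\alpha+\theta .
\end{equation}
It follows that $L\ge1$, $p\le1$, $\eps\le1/2$ and $\alpha^m\le1/(10L)$.

\subsection{The eigenfunction}\label{ssec:h}

We set
\[
M=M_\tau,\qquad s=cd\beta\,\1_K\psi,\qquad
\eta(f)=\frac1d\int_K\frac f\psi\,\mathrm d\nu .
\]
The measure $\eta$ belongs to $\M_+(V)$ because $V/\psi$ is bounded on $K$. The
first lemma turns Assumption~{\bf A} into inequalities valid on the whole space.

\begin{lem}\label{lem:basic}
We have $\eta(s)\ge p$ and, for all $f\in\B_+(V)$ and $n\ge0$,
\begin{align}
MV&\le\alpha V+(1-\alpha)Ls,\label{eq:drift}\\
Mf&\ge\eta(f)\,s,\label{eq:minor}\\
M^n\psi&\le\eta(M^n\psi)\,V.\label{eq:mass}
\end{align}
\end{lem}

By \eqref{eq:minor}, the formula $Nf=Mf-\eta(f)s$ defines a positive kernel.

\begin{prop}\label{prop:h}
The function $h=\sum_{k\ge0}N^ks$ satisfies
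\[
s\le h\le V,\qquad\eta(h)=1,\qquad Mh=h .
\]
\end{prop}

We keep this normalization of $h$ until the last step of the proof of
Theorem~\ref{th:main}~{\it i)}.

\subsection{Contraction}\label{ssec:contr}

The iterates of $M$ satisfy a Lyapunov inequality and a minorization in which
$h$ takes the place of $s$.

\begin{lem}\label{lem:iter}
For all $n\ge1$ and $f\in\B_+(V)$,
\begin{align}
M^nV&\le\alpha^nV+Lh,\label{eq:driftn}\\
M^nf&\ge\frac{p^n}{L}\,\eta(f)\,(h-\alpha^nV).\label{eq:minorn}
\end{align}
\end{lem}

Taken at $n=m$, these two bounds give a contraction for the weight
$Lh+\eps V$.

\begin{prop}\label{prop:contr}
If $\mu\in\M(V)$ and $\mu(h)=0$, then
\[
|\mu M^m|(Lh+\eps V)\le(1-\eps)\,|\mu|(Lh+\eps V).
\]
\end{prop}

\section{Proofs}\label{sec:proofs}

\subsection{The eigenfunction: proofs of Section~\ref{ssec:h}}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
By \eqref{eq:norm}, $\eta(s)=c\beta\ge p$ and
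$\theta\1_K\psi=(1-\alpha/\beta)Ls\le(1-\alpha)Ls$. So \eqref{eq:drift} follows
from \ref{A1}. Inequality \eqref{eq:minor} is trivial outside $K$. On $K$ it
follows from \ref{A3}, applied to $\1_Kf/\psi$, and \ref{A2}.

We prove \eqref{eq:mass} by induction. Let $u_n=\eta(M^n\psi)$, so that
$u_{n+1}\ge\beta u_n$ by \ref{A2}. The case $n=0$ holds because $u_0=1/d\ge1$.
Assume that $M^n\psi\le u_nV$. On $K$, \ref{A4} gives
$M^{n+1}\psi\le u_{n+1}\psi\le u_{n+1}V$. Outside $K$, \ref{A1} gives
$M^{n+1}\psi\le u_nMV\le\alpha u_nV\le u_{n+1}V$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:h}]
Let $0<z<1$. As $r=1$, the series $g=\sum_{n\ge0}z^nM^n\psi$ converges in
$\B(V)$, and $0<\eta(g)<\infty$. Summing \eqref{eq:mass} gives $g\le\eta(g)V$.
Moreover
\[
g\ge zMg=z\,\eta(g)s+zNg .
\]
Since $N$ is positive, this inequality can be iterated, and we get
\[
\sum_{k\ge0}z^{k+1}N^ks\le\frac{g}{\eta(g)}\le V .
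\]
The middle term has $\eta$-integral one. Letting $z\uparrow1$, monotone
convergence gives $h\le V$ and $\eta(h)\le1$. From the definition of $h$ we
have $h=s+Nh$. Thus $h\ge s$ and
\[
Mh=h-\delta s,\qquad\text{where }\delta=1-\eta(h)\in[0,1].
\]

It remains to see that $\delta=0$. The function $W=\delta V+Lh$ lies between
$\delta V$ and $(1+L)V$. By \eqref{eq:drift},
\[
MW\le\delta(\alpha V+Ls)+L(h-\delta s)=W-\delta(1-\alpha)V\le\rho W,
\qquad\rho=1-\frac{\delta(1-\alpha)}{1+L}.
\]
Hence $\delta M^nV\le\rho^n(1+L)V$ for all $n$. If $\delta>0$, this gives
$r\le\rho<1$, contradicting \eqref{eq:norm}.
\end{proof}

\subsection{Contraction: proofs of Section~\ref{ssec:contr}}

\begin{proof}[Proof of Lemma~\ref{lem:iter}]
Let $s_n=\max_{0\le k<n}M^ks$. From $h=M^nh$, $h\le V$ and $n$ applications of
\eqref{eq:drift},
\begin{equation}\label{eq:sn}
h\le M^nV\le\alpha^nV+(1-\alpha)L\sum_{k=0}^{n-1}\alpha^{n-1-k}M^ks
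\le\alpha^nV+Ls_n .
\end{equation}
Since $M^ks\le M^kh=h$, we have $s_n\le h$, and \eqref{eq:driftn} follows.

Integrating \eqref{eq:minor} against $\eta$ gives $\eta(Mf)\ge p\,\eta(f)$ for
all $f\in\B_+(V)$. Using \eqref{eq:minor} once more, we get for $0\le k<n$
\[
M^nf=M^kM\big(M^{n-1-k}f\big)\ge\eta\big(M^{n-1-k}f\big)\,M^ks
\ge p^n\eta(f)\,M^ks .
\]
So $M^nf\ge p^n\eta(f)s_n$, and $s_n\ge(h-\alpha^nV)/L$ by \eqref{eq:sn}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:contr}]
Let $a=|\mu|(h)$ and $b=|\mu|(V)$. Then $\mu_\pm(h)=a/2$ and $\mu_\pm(V)\le b$.
Integrating \eqref{eq:minorn} against $\mu_\pm$, with $p^m/L=2\eps$, we obtain
\[
\mu_\pm M^m\ge\ell\eta,\qquad\text{where }\ell=\eps(a-2\alpha^mb).
\]
Whatever the sign of $\ell$, the measures $\mu_+M^m-\ell\eta$ and
$\mu_-M^m-\ell\eta$ are positive and their difference is $\mu M^m$. Their sum
therefore dominates $|\mu M^m|$. As $Mh=h$ and $\eta(h)=1$,
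\[
|\mu M^m|(h)\le a-2\ell=(1-2\eps)a+4\eps\alpha^mb .
\]
On the other hand, \eqref{eq:driftn} gives $|\mu M^m|(V)\le La+\alpha^mb$. Hence
\[
|\mu M^m|(Lh+\eps V)\le(1-\eps)La+(4L+1)\alpha^m\,\eps b ,
\]
and $(4L+1)\alpha^m\le1/2\le1-\eps$ by the choice of $m$.
\end{proof}

\subsection{Proofs of Section~\ref{sec:main}}

From here on, $\|\cdot\|$ denotes the norm of $\M(V)$.

\begin{proof}[Proof of Theorem~\ref{th:main} i)]
By \eqref{eq:driftn}, $M^nV\le2LV$ for all $n$. Also $M_tV\le SV$ for
$t\le\tau$, since $\beta\le1$. So $M_tV\le2LSV$ for all $t\ge0$. The condition
$\mu(h)=0$ is preserved by $M$, so Proposition~\ref{prop:contr} can be applied
$k=\lfloor t/(m\tau)\rfloor$ times. As $\eps V\le Lh+\eps V\le2LV$ and
$(1-\eps)^k\le2(1-\eps)^{k+1}\le2\e^{-\omega t}$, we get
\begin{equation}\label{eq:decay}
\|\mu M_t\|\le2LS\,\|\mu M^{km}\|\le\frac{8L^2S}{\eps}\,\e^{-\omega t}\|\mu\|
\qquad\text{whenever }\mu(h)=0 .
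\end{equation}

{\it The eigenmeasure.} Estimate \eqref{eq:decay} applies to $\eta M-\eta$ and
shows that $\sum_n\|\eta M^{n+1}-\eta M^n\|$ is finite. Thus $\eta M^n$ converges
to some $\gamma\in\M_+(V)$. This limit satisfies $\gamma M=\gamma$,
$\gamma(h)=1$ and, by \eqref{eq:driftn}, $\gamma(V)\le L$. For any
$\mu\in\M(V)$, we may now apply \eqref{eq:decay} to $\mu-\mu(h)\gamma$, whose
norm is at most $2L\|\mu\|$. With the constants \eqref{eq:rate}, this gives
\begin{equation}\label{eq:almost}
\|\mu M_t-\mu(h)\gamma M_t\|\le C\e^{-\omega t}\|\mu\| .
\end{equation}

{\it Continuous time.} By \eqref{eq:almost}, $\mu M^n\to\mu(h)\gamma$ for every
$\mu$. Letting $n\to\infty$ in $(\mu M_t)M^n=(\mu M^n)M_t$, we find
$\mu(M_th)\gamma=\mu(h)\gamma M_t$. The choices $\mu=\gamma$ and then
$\mu=\delta_x$ give
\[
\gamma M_t=\chi(t)\gamma,\qquad M_th=\chi(t)h,\qquad
\text{where }\chi(t)=\gamma(M_th).
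\]
The function $\chi$ is nonnegative and bounded, $\chi(t+u)=\chi(t)\chi(u)$, and
$\chi(\tau)=1$. Boundedness of $\chi(t)^n=\chi(nt)$ forces $\chi\le1$. Then
$\chi(t)\chi(n\tau-t)=1$ for $n\tau\ge t$ forces $\chi=1$. This proves
\eqref{eq:eigen}, and \eqref{eq:almost} becomes \eqref{eq:conv}.

{\it Positivity and uniqueness.} By \ref{A2} and \eqref{eq:driftn},
\begin{equation}\label{eq:lower}
\beta^n\psi\le M^nV\le\alpha^nV+Lh\qquad\text{for all }n\ge1 .
\end{equation}
Since $\psi>0$ and $\alpha<\beta$, it follows that $h>0$ everywhere. We now divide
$h$ by $\|h\|_{\B(V)}$ and multiply $\gamma$ by the same number, which affects
neither \eqref{eq:eigen} nor \eqref{eq:conv}. Let $(\gamma',h',\lambda')$ be
another normalized triplet satisfying \eqref{eq:eigen}. By \eqref{eq:conv},
$\e^{\lambda't}\gamma'$ tends to $\gamma'(h)\gamma\ne0$. So $\lambda'=0$ and
$\gamma'=\gamma'(h)\gamma$. Then $h'(x)=M_th'(x)\to h(x)\gamma(h')$ for each
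$x$, so $h'=\gamma(h')h$. The normalizations give $h'=h$ and $\gamma'=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} ii)]
Rescaling the semigroup, we may again take $\lambda=0$. By \eqref{eq:eigen} and
\eqref{eq:conv}, $h=M_th\to\gamma(h)h$, so $\gamma(h)=1$ and
$\pi(B)=\gamma(h\1_B)$ is a probability measure. Set
\[
R=4\gamma(V)\ge4,\qquad K=\{V\le Rh\},
\]
so that $\pi(K^c)\le\gamma(V)/R=1/4$. Choose $t>0$ with
$C\e^{-\omega t}\le1/(4R)$, and let $\tau=2t$. By \eqref{eq:conv},
\[
M_\tau V\le\frac V{4R}+\gamma(V)h\le\frac V2+\gamma(V)\1_Kh .
\]
This is \ref{A1} with $\alpha=1/2$. Since $M_\tau h=h$, conditions \ref{A2} and
\ref{A4} hold with $\beta=d=1$, for any probability measure $\nu$ on $K$. It
remains to choose $\nu$ so that \ref{A3} holds.

Let $Ef=M_tf-\gamma(f)h$, so that $\|\delta_yE\|\le V(y)/(4R)$ for all
$y\in\X$. Given $x\in K$, let $\xi$ be the negative part of
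$\delta_xE=\delta_xM_t-h(x)\gamma$. Then
\[
\delta_xM_t\ge h(x)\gamma-\xi,\qquad\xi\le h(x)\gamma,\qquad
\xi(h)\le\frac{V(x)}{4R}\le\frac{h(x)}4 .
\]
For $f\in\B_+(V)$, we test the first inequality on the nonnegative function
$M_tf=\gamma(f)h+Ef$ and use $\gamma M_t=\gamma$:
\begin{equation}\label{eq:twostep}
M_\tau f(x)\ge h(x)\gamma(f)-\xi(h)\gamma(f)-\xi(Ef)
\ge h(x)\Big(\frac34\gamma(f)-\gamma(|Ef|)\Big).
\end{equation}

We finish with an exhaustion argument, as in the proof of the Hahn
decomposition. Call a measurable set $B$ \emph{bad} if
$M_\tau(h\1_B)(x)<\frac12h(x)\pi(B)$ for some $x\in K$. By this definition and
\eqref{eq:twostep}, a bad set satisfies
\[
0<\pi(B)\le4\gamma\big(|E(h\1_B)|\big).
\]
By Zorn's lemma there is a maximal family $(B_i)$ of pairwise disjoint bad sets,
possibly empty. It is countable because $\pi$ is finite. Disjointness gives
$\sum_i|E(h\1_{B_i})(y)|\le\|\delta_yE\|\le V(y)/(4R)$ for every $y$, and hence
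\[
\pi\Big(\bigcup_iB_i\Big)\le\frac{\gamma(V)}R=\frac14 .
\]
The set $G=K\setminus\bigcup_iB_i$ thus has $\pi(G)\ge1/2$, and by maximality
it contains no bad set. Let $\nu=\pi(\,\cdot\cap G)/\pi(G)$. For $x\in K$ we
obtain, first for indicator functions and then for all measurable $f\ge0$,
\[
M_\tau(fh)(x)\ge M_\tau(\1_Gfh)(x)\ge\frac12h(x)\pi(\1_Gf)
\ge\frac14\,\nu(f)\,M_\tau h(x).
\]
This is \ref{A3} with $c=1/4$.
\end{proof}

\section{Comments}\label{sec:comments}

A lower bound on the eigenfunction, of the type given in
\cite[Lemma 3.4]{BCGM}, can be read from \eqref{eq:lower}. At each point, take
the least $n\ge1$ with $(\alpha/\beta)^n\le\psi/(2V)$. With the normalizations
of Section~\ref{sec:est}, this gives
\[
h\ge\frac{\beta^n\psi}{2L}\ge\frac{\beta}{2L}\Big(\frac{\psi}{2V}\Big)^q\psi,
\qquad q=\frac{\log\beta}{\log(\alpha/\beta)}\ge0 .
\]

Two of the hypotheses play only a small role. The bound $\sup_KV/\psi<\infty$
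serves to ensure that $\eta\in\M_+(V)$, and its value does not enter
\eqref{eq:rate}. The positivity of $\psi$ outside $K$ is used only to prove that
$h>0$ and that the triplet is unique. Existence and \eqref{eq:conv} therefore
remain true, with the same constants, when $\psi$ vanishes on part of $K^c$, as
is permitted in \cite{CV20}.

Finally, our construction of $h$ relies on time homogeneity, through the
spectral radius. It does not replace the embedded propagator of \cite{BCGM} as a
tool for varying environments, where an eigenfunction need not exist.

\begin{thebibliography}{99}

\bibitem{BCGM}
V.~Bansaye, B.~Cloez, P.~Gabriel, and A.~Marguet.
A non-conservative Harris ergodic theorem.
{\em J. Lond. Math. Soc. (2)}, 106:2459--2510, 2022. arXiv:1903.03946.

\bibitem{CM}
J.~A. Ca\~nizo and S.~Mischler.
Harris-type results on geometric and subgeometric convergence to equilibrium for
stochastic semigroups.
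{\em J. Funct. Anal.}, 284, 2023. arXiv:2110.09650.

\bibitem{CV16}
N.~Champagnat and D.~Villemonais.
Exponential convergence to quasi-stationary distribution and $Q$-process.
{\em Probab. Theory Related Fields}, 164:243--283, 2016.

\bibitem{CV20}
N.~Champagnat and D.~Villemonais.
Practical criteria for $R$-positive recurrence of unbounded semigroups.
{\em Electron. Commun. Probab.}, 25:1--11, 2020. arXiv:1904.08619.

\bibitem{CV23}
N.~Champagnat and D.~Villemonais.
General criteria for the study of quasi-stationarity.
{\em Electron. J. Probab.}, 28, 2023. arXiv:1712.08092.

\bibitem{CKO}
Y.~Chino, K.~Kinjo, and R.~Oizumi.
An explicit representation of the dominant eigenstructure for positive operators
on Banach lattices.
arXiv:2602.11723, 2026.

\bibitem{DHJ}
P.~Del~Moral, E.~Horton, and A.~Jasra.
On the stability of positive semigroups.
{\em Ann. Appl. Probab.}, 33, 2023. arXiv:2112.03751.

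\bibitem{FRS}
G.~Ferr\'e, M.~Rousset, and G.~Stoltz.
More on the long time stability of Feynman--Kac semigroups.
{\em Stoch. PDE: Anal. Comp.}, 9, 2021.

\bibitem{FGM}
C.~Fonte~Sanchez, P.~Gabriel, and S.~Mischler.
On the Krein--Rutman theorem and beyond.
arXiv:2305.06652, 2023.

\bibitem{HM}
M.~Hairer and J.~C. Mattingly.
Yet another look at Harris' ergodic theorem for Markov chains.
In {\em Seminar on Stochastic Analysis, Random Fields and Applications VI},
Progr. Probab. 63, pages 109--117. Birkh\"auser, 2011.

\bibitem{HL}
L.~Herv\'e and J.~Ledoux.
Rate of convergence of Nummelin-type representation of the invariant
distribution of a Markov chain via the residual kernel.
{\em Electron. Commun. Probab.}, 28, no.~58, 2023.

\bibitem{KM}
I.~Kontoyiannis and S.~P. Meyn.
Spectral theory and limit theorems for geometrically ergodic Markov processes.
{\em Ann. Appl. Probab.}, 13:304--362, 2003.

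\bibitem{MT}
S.~Meyn and R.~L. Tweedie.
{\em Markov chains and stochastic stability}.
Cambridge University Press, second edition, 2009.

\bibitem{Num}
E.~Nummelin.
{\em General irreducible Markov chains and non-negative operators}.
Cambridge University Press, 1984.

\bibitem{Vil}
D.~Villemonais.
Quasi-compactness for dominated kernels with application to quasi-stationary
distribution theory.
arXiv:2510.19573, 2025.

\end{thebibliography}

\end{document}
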